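\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\operatorname{h}}
\newcommand{\wh}{\operatorname{\widehat{h}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bfa}{{\boldsymbol{a}}}
\newcommand{\bfb}{{\boldsymbol{b}}}
\newcommand{\bfd}{{\boldsymbol{d}}}
\newcommand{\bft}{{\boldsymbol{t}}}
\newcommand{\bfu}{{\boldsymbol{u}}}
\newcommand{\bfw}{{\boldsymbol{w}}}
\newcommand{\bfx}{{\boldsymbol{x}}}
\newcommand{\bfy}{{\boldsymbol{y}}}
\newcommand{\bfz}{{\boldsymbol{z}}}
\newcommand{\bfxi}{{\boldsymbol{\xi}}}
\newcommand{\bfzero}{{\boldsymbol{0}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
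\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Resultants and the arithmetic Nullstellensatz]{Initial forms of
resultants \\[1mm] and the arithmetic Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the arithmetic Nullstellensatz over a variety
of D'Andrea, Krick and Sombra, with the same degree bound and a smaller
height bound. The B\'ezout identity is read off from a single Taylor
coefficient of the resultant of the variety. Both the identity and the
estimate for its height come from the factorization of the resultant
into linear forms. No result of arithmetic intersection theory is used.
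\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Abhyankar's poem \emph{Polynomials and power series} \cite{Abh} contains
a well-known piece of advice:

\medskip
\begin{quotation}
\emph{Eliminate the eliminators of elimination theory.}
\end{quotation}

\medskip
We follow it here, and show that classical elimination is enough to
obtain the sharp known estimates in Hilbert's Nullstellensatz over the
integers.

If $f_1,\dots,f_s\in\Z[x_1,\dots,x_n]$ have no common complex zero, then
some non-zero integer $\alpha$ can be written as $g_1f_1+\dots+g_sf_s$
with $g_i\in\Z[x_1,\dots,x_n]$. An \emph{arithmetic Nullstellensatz}
bounds the degrees and the heights in such a B\'ezout identity. The
\emph{height} $\h(f)$ of an integer polynomial is the logarithm of the
largest modulus of a coefficient, with $\h(0)=0$.

Single exponential degree bounds go back to Brownawell \cite{Bro} and
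Koll\'ar \cite{Kol}. Philippon \cite{Phi90} estimated $\alpha$,
Berenstein and Yger \cite{BY} estimated the heights of the $g_i$'s, and
Krick, Pardo and Sombra \cite{KPS} made these estimates essentially
sharp in terms of the largest degree and height of the input. Jelonek
\cite{Jel} then derived degree bounds over an arbitrary variety from
Perron's theorem on algebraic dependence. D'Andrea, Krick and Sombra
\cite{DKS} made his method arithmetic, and obtained height bounds that
hold over a variety and separate the contributions of the different
$f_j$'s. For recent progress on the degrees alone, see \cite{LMSZ}.

Our aim is a short proof of their theorem, in the following slightly
stronger form. The degree $\deg(V)$ and the canonical height $\wh(V)$ of
an affine variety are those of its closure in $\PP^n$. The definition
of the latter is recalled in \S\ref{sec:heights}.

\begin{theorem}\label{thm:main}
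Let $V\subset\A^n(\overline\Q)$ be defined over $\Q$ and of pure
dimension $r$. Let $s\le r+1$, and let
$f_1,\dots,f_s\in\Z[x_1,\dots,x_n]$ have degrees $d_j\ge1$, heights
$h_j$ and no common zero in $V$. Put $D=d_1\cdots d_s$. There are a
non-zero integer $\alpha$ and $g_1,\dots,g_s\in\Z[x_1,\dots,x_n]$ with
\[
\alpha=g_1f_1+\dots+g_sf_s\quad\text{at every point of }V
\]
and, for all $i$,
\begin{align*}
\bullet\ &\deg(g_if_i)\le D\deg(V),\\
\bullet\ &\h(\alpha),\ \h(g_i)+\h(f_i)\le
D\bigg(\wh(V)+\deg(V)\bigg(\sum_{j=1}^s\frac{h_j}{d_j}
+(r+1)\log(8n+8)\bigg)\bigg).
\end{align*}
\end{theorem}

Theorem 0.1 of \cite{DKS} is this statement with $(4r+8)\log(n+3)$ in
place of $(r+1)\log(8n+8)$. It follows because $8n+8\le(n+3)^2$. We also
recover the version with parameters \cite[Thm.~4.28]{DKS}, see Theorem
\ref{thm:param}.

\medskip
The proof in \cite{DKS} is the only earlier one that we know. Starting
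from R\'emond's multiprojective resultants and arithmetic B\'ezout
theorem \cite{Rem}, it constructs canonical mixed heights and studies
them under intersections, projections, products and joins. This leads to
an arithmetic Perron theorem with parameters, which is applied to the
minimal polynomial supplied by a Noether normalization.

We replace all these steps by a formula. Suppose that $s=r+1$, as we may
by adding zero polynomials. Let $R$ be the resultant of the closure of
$V$, and $U_j$ the polynomial of degree $d_j$ with indeterminate
coefficients $\bfu_j$. Choose a term $\alpha\,\bfu^\bfb$ of least degree
in $R(f_1+U_1,\dots,f_s+U_s)$. For new variables $\bfy$ and $\bfz$, put
\[
Q(\bfy,\bfz)=\coeff_{\bfu^\bfb}
R\big(f_1+U_1-U_1(\bfy)-z_1,\ \dots,\ f_s+U_s-U_s(\bfy)-z_s\big).
\]
If $\bfy\in V$ and $z_j=f_j(\bfy)$, all the arguments of $R$ vanish at
$\bfy$, and so $Q$ vanishes too. The main observation (Lemma
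\ref{lem:key}) is that the terms of least degree do not involve the
constant coefficients of the $U_j$'s. Hence $Q(\bfy,\bfzero)=\alpha$,
and the relation $Q(\bfx,f_1,\dots,f_s)=0$ is a B\'ezout identity on
$V$. Its degree is bounded by counting points (Lemma \ref{lem:weight}).
Its height is bounded by Cauchy's inequality and an estimate for the
values of $R$ (Proposition \ref{prop:size}), which we prove directly
from the definition of $\wh(V)$.

\medskip
Several ideas are borrowed. Extracting a B\'ezout identity from one
coefficient of a relation between perturbations of the $f_j$'s is
Jelonek's idea. Lemma \ref{lem:weight} is his Perron theorem
\cite[Thm.~3.3]{Jel} for generic polynomials, and its proof adapts his
argument as presented in \cite[\S3.1]{DKS}. The substitution
$U_j\mapsto U_j-U_j(\bfy)$ is classical and usually named after
Kronecker. Eliminants were applied to the Nullstellensatz in
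\cite{Bro,Phi90}, and the lowest coefficient of a perturbed resultant
was used by Canny \cite{Can} to solve polynomial systems. Proposition
\ref{prop:size} is a form of the arithmetic B\'ezout inequality, and we
do not claim it as new in substance. Its proof combines Sombra's device
of raising the arguments to a large power \cite[Lem.~1.3]{Som} with the
usual way of estimating an eliminant one group of variables at a time
\cite{Phi86,Rem}. We have not seen Lemma \ref{lem:key}, or the resulting
formula for the identity, in the literature.

We do not recover the multiprojective intersection theory of
\cite{DKS}, nor its results for varieties over function fields.

\medskip
There are three sections. The first constructs the resultant and
computes its degrees, the second bounds its values, and the third proves
the Nullstellensatz.

\section{Resultants of projective varieties}

Bold letters stand for tuples, such as $\bfx=(x_1,\dots,x_n)$. When a
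bound $d$ for the degree of a polynomial in $\bfx$ has been fixed, we
identify this polynomial with the corresponding form of degree $d$ in
$x_0,\dots,x_n$. All fields have characteristic zero, except for a
residue field in the proof of Lemma \ref{lem:power}.

Apart from the first properties of varieties, including the ordinary
Nullstellensatz, we use two classical forms of B\'ezout's theorem for a
variety of pure dimension $r$ and degree $\delta$, see
\cite[\S8.4]{Ful} and \cite{Hei}.
\begin{itemize}
\item[(B1)] If the variety is projective, $r$ general hypersurfaces of
degrees $e_1,\dots,e_r$ cut it in exactly $e_1\cdots e_r\,\delta$
distinct points (B\'ezout and Bertini).
\item[(B2)] If it is affine, its intersection with any hypersurfaces of
degrees $e_1,\dots,e_m$ has at most $e_1\cdots e_m\,\delta$ irreducible
components.
\end{itemize}

\subsection{Definition and factorization}

Let $X\subset\PP^n$ be a variety defined over $\Q$, of pure dimension
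$r$ and degree $\delta$, and let $V=X\cap\A^n$ be its part where
$x_0\ne0$. Given positive integers $\bfd=(d_1,\dots,d_{r+1})$, put
\begin{equation}\label{eq:notation}
D=d_1\cdots d_{r+1},\qquad N_j=\frac{D\delta}{d_j},\qquad
M_j=\binom{n+d_j}{n},\qquad
U_j=\sum_{|\bfa|\le d_j}u_{j,\bfa}\,\bfx^\bfa .
\end{equation}
Here $\bfu_j=(u_{j,\bfa})_\bfa$ is a group of $M_j$ variables, and
$\bfu=(\bfu_1,\dots,\bfu_{r+1})$. For $R\in\Z[\bfu]$ and polynomials
$F_j$ of degree at most $d_j$, we write $R(F_1,\dots,F_{r+1})$ for the
value of $R$ at their coefficients.

The two statements in this subsection are classical
\cite{Phi86,GKZ}. We prove them to keep the text self-contained.

\begin{proposition}\label{prop:res}
There is a primitive squarefree polynomial $R=R_{X,\bfd}\in\Z[\bfu]$,
the \emph{resultant} of $X$, with the following properties.
\begin{enumerate}
\item Over any algebraically closed field $K$, we have
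$R(F_1,\dots,F_{r+1})=0$ if and only if the forms $F_j$ have a common
zero in $X(K)$.
\item $R$ is homogeneous of degree $N_j$ in $\bfu_j$ for each $j$.
\item The irreducible factors of $R$ in $\Z[\bfu]$ are, up to sign, the
resultants of the $\Q$-irreducible components of $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y$ be an irreducible component of $X$ over $\overline\Q$, and
$\A^M$ the space of tuples $(F_1,\dots,F_{r+1})$. The pairs formed by a
point of $Y$ and a tuple vanishing at it make up a vector bundle of rank
$M-r-1$ over $Y$. As $Y$ is projective, the image $\nabla_Y\subset\A^M$
of this bundle is closed. It is irreducible of dimension at most $M-1$,
and its formation commutes with extension of scalars to $K$.

Fix general $F_2,\dots,F_{r+1}$. By (B1), they cut the components of $X$
in disjoint non-empty sets, with $N_1$ points in all. The corresponding
fiber of $\nabla_Y$ is the union of the hyperplanes
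$\{F_1:F_1(\bfxi)=0\}$, for those points $\bfxi$ that lie on $Y$.
Distinct points give distinct hyperplanes. So the $\nabla_Y$'s are
distinct hypersurfaces, and the Galois group of $\Q$ permutes them as it
permutes the $Y$'s.

Let $R\in\Z[\bfu]$ be a primitive squarefree equation of their union. It
satisfies (1) and (3). It is homogeneous in each $\bfu_j$, because its
zero set is stable under scaling $F_j$. In characteristic zero it stays
squarefree after a general specialization of $\bfu_2,\dots,\bfu_{r+1}$,
so its degree in $\bfu_1$ is the number $N_1$ of hyperplanes. The other
degrees follow by symmetry.
\end{proof}

\begin{lemma}[Poisson formula]\label{lem:poisson}
Let $K$ be algebraically closed. Fix an index $j$ and forms $F_i$ over
$K$ of degree $d_i$, for $i\ne j$. There are $c\in K$ and vectors
$\bfxi_1,\dots,\bfxi_{N_j}\in K^{n+1}\setminus\{\bfzero\}$, representing
common zeros of these forms in $X(K)$, such that
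\[
R(F_1,\dots,F_{j-1},G,F_{j+1},\dots,F_{r+1})
=c\prod_{m=1}^{N_j}G(\bfxi_m)
\]
identically in the form $G$ of degree $d_j$.
\end{lemma}

\begin{proof}
Let $Z\subset X(K)$ be the set of these common zeros. If $Z$ is
infinite, every $G$ vanishes somewhere on it and we take $c=0$.
Otherwise the left-hand side, which is homogeneous of degree $N_j$ in
the coefficients of $G$, has the same zeros as
$\prod_{\bfxi\in Z}G(\bfxi)$. Hence its irreducible factors are the
linear forms $G\mapsto G(\bfxi)$.
\end{proof}

Each $\bfxi_m$ may be rescaled freely, at the cost of changing $c$.

\subsection{The degree in the constant coefficients}

\begin{lemma}\label{lem:weight}
Give weight $d_j$ to $u_{j,\bfzero}$ for each $j$, and weight $0$ to the
other variables. Then every term of $R$ has weight at most $D\delta$.
\end{lemma}

\begin{proof}
Let $\omega$ be the largest weight of a term, and put
\[
E=R(U_1-T^{d_1},\dots,U_{r+1}-T^{d_{r+1}})\in\Q[\bfu,T].
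\]
The coefficient of $T^\omega$ is obtained by setting every
$u_{j,\bfzero}$ equal to $-1$ in the terms of weight $\omega$. There is
no cancellation, since $R$ is homogeneous in each $\bfu_j$. Thus
$\deg_T(E)=\omega$. Moreover $E$ is squarefree, being the image of $R$
under an automorphism of $\Q[\bfu,T]$. So it has $\omega$ distinct roots
in $K=\overline{\Q(\bfu)}$.

For $\tau\in K$, the forms $U_j-\tau^{d_j}x_0^{d_j}$ have no common zero
in $X(K)$ with $x_0=0$, because $R(U_1,\dots,U_{r+1})\ne0$. Therefore
the roots of $E$ are exactly the values of $T$ on
\[
\big\{(\bfx,T)\in V(K)\times K:\ U_j(\bfx)=T^{d_j}
\text{ for }1\le j\le r+1\big\}.
\]
This variety thus has at least $\omega$ irreducible components. By (B2)
it has at most $D\delta$.
\end{proof}

\section{The size of the resultant}

For a complex polynomial $F$, let $\|F\|$ be the maximum of $|F|$ on the
closed unit polydisc. It is attained at a point whose coordinates all
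have modulus $1$, so homogenizing $F$ does not change it. By Cauchy's
inequality, every coefficient of $F$ has modulus at most $\|F\|$.

\subsection{The canonical height}\label{sec:heights}

Let $\mu$ be the unitarily invariant probability measure on the unit
sphere $\Sigma\subset\CC^{n+1}$, and put
$\sigma=-\int_\Sigma\log|w_0|\,d\mu(\bfw)=\sum_{i=1}^n\frac1{2i}$. By
invariance, for every non-zero $\boldsymbol{v}\in\CC^{n+1}$,
\begin{equation}\label{eq:sphere}
\int_\Sigma\log|w_0v_0+\dots+w_nv_n|\,d\mu(\bfw)+\sigma
=\frac12\log\sum_i|v_i|^2\ \ge\ \log\max_i|v_i|.
\end{equation}
Let $[\ell]\colon\PP^n\to\PP^n$ be the finite map that raises each
coordinate to the power $\ell$.

\begin{definition}\label{def:height}
Let $X$ be irreducible over $\Q$ and of dimension $r$. Its \emph{Chow
form} is $\Ch_X=R_{X,(1,\dots,1)}$. Its \emph{Fubini--Study height} and
its \emph{canonical height} are
\begin{align*}
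\h(X)&=\int_{\Sigma^{r+1}}\log|\Ch_X|\,d\mu^{r+1}+(r+1)\,\sigma\deg(X),\\
\wh(X)&=\deg(X)\lim_{\ell\to\infty}
\frac{\h([\ell]X)}{\ell\,\deg([\ell]X)} .
\end{align*}
For a reducible $X$, one sums over the $\Q$-irreducible components.
\end{definition}

This is the height of David and Philippon \cite{DP}, and the one used in
\cite[\S2.3]{DKS}. We need only that the limit exists and is
non-negative.

\subsection{An upper bound for the values of the resultant}

\begin{proposition}\label{prop:size}
For all complex polynomials $F_j$ of degree at most $d_j$,
\[
|R_{X,\bfd}(F_1,\dots,F_{r+1})|\le
\e^{D\wh(X)}\prod_{j=1}^{r+1}\|F_j\|^{N_j}.
\]
\end{proposition}

We begin with the resultant $R_\ell=R_{X,(\ell,\dots,\ell)}$. The idea
is to exchange its arguments, one at a time, for diagonal forms
$\Phi_\bfw=w_0x_0^\ell+\dots+w_nx_n^\ell$. On such forms, $R_\ell$ is a
power of the Chow form of $[\ell]X$.

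\begin{lemma}\label{lem:power}
Let $X$ be irreducible over $\Q$ and put
$\kappa=\ell^r\delta/\deg([\ell]X)$. For all complex forms $G_j$ of
degree $\ell$ with $\|G_j\|\le1$,
\[
\log|R_\ell(G_1,\dots,G_{r+1})|\le\kappa\,\h([\ell]X).
\]
\end{lemma}

\begin{proof}
The degree of $R_\ell$ in each argument is $N=\ell^r\delta$. The integer
polynomial $R_\ell(\Phi_{\bfw_1},\dots,\Phi_{\bfw_{r+1}})$ has the same
zeros as $\Ch_{[\ell]X}$, which is primitive and irreducible. Comparing
degrees gives
\begin{equation}\label{eq:chow}
R_\ell(\Phi_{\bfw_1},\dots,\Phi_{\bfw_{r+1}})
=\lambda\,\Ch_{[\ell]X}(\bfw_1,\dots,\bfw_{r+1})^\kappa,
\qquad\lambda\in\Z\setminus\{0\}.
\end{equation}
Let $K$ be $\CC$ or $\overline\Q_p$, with its usual absolute value. Once
all the arguments of $R_\ell$ but the $j$-th are fixed over $K$, Lemma
\ref{lem:poisson} gives
\begin{equation}\label{eq:factor}
R_\ell(\dots,G,\dots)=c\prod_{m=1}^NG(\bfxi_m),
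\qquad\text{where }\max_i|\xi_{m,i}|=1\text{ for all }m.
\end{equation}

First take $K=\overline\Q_p$, whose residue field is infinite. As
$R_\ell$ is primitive, there are forms $H_1,\dots,H_{r+1}$ with integral
coefficients in $K$ such that $|R_\ell(H_1,\dots,H_{r+1})|\ge1$. For any
such tuple and any $j$, we have $|c|\ge1$ in \eqref{eq:factor}. The
linear forms $\bfw\mapsto\Phi_\bfw(\bfxi_m)$ have non-zero reductions,
so some integral $\bfw$ makes all of them units. Exchanging $H_j$ for
this $\Phi_\bfw$ preserves the inequality $|R_\ell|\ge1$. After $r+1$
exchanges, \eqref{eq:chow} shows that $p$ does not divide $\lambda$.
Since $p$ is arbitrary, $\lambda=\pm1$.

Now take $K=\CC$. We have $|G_j(\bfxi_m)|\le1$. So \eqref{eq:factor} and
\eqref{eq:sphere} give, whatever the other arguments are,
\[
\log|R_\ell(\dots,G_j,\dots)|\le\log|c|\le
\int_\Sigma\log|R_\ell(\dots,\Phi_\bfw,\dots)|\,d\mu(\bfw)+N\sigma,
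\]
with $\log0=-\infty$. Apply this for $j=1,\dots,r+1$ in turn. The
integrands are bounded above, so Fubini's theorem and \eqref{eq:chow}
yield
\[
\log|R_\ell(G_1,\dots,G_{r+1})|\le
\kappa\int_{\Sigma^{r+1}}\log|\Ch_{[\ell]X}|\,d\mu^{r+1}+(r+1)N\sigma .
\]
The right-hand side is $\kappa\,\h([\ell]X)$, because
$N=\kappa\deg([\ell]X)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:size}]
Both sides are multiplicative over the $\Q$-irreducible components of
$X$, and homogeneous of degree $N_j$ in $F_j$. So it suffices to show
that $\log|R(F_1,\dots,F_{r+1})|\le D\wh(X)$ when $X$ is irreducible
over $\Q$ and $\|F_j\|=1$ for all $j$.

Let $\ell$ be a multiple of $D$. Comparing zeros and degrees as for
\eqref{eq:chow}, we find
\[
R_\ell\big(U_1^{\ell/d_1},\dots,U_{r+1}^{\ell/d_{r+1}}\big)
=\lambda'\,R^{\,\ell^{r+1}/D},\qquad\lambda'\in\Z\setminus\{0\}.
\]
Since $|\lambda'|\ge1$, Lemma \ref{lem:power} with
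$G_j=F_j^{\ell/d_j}$ gives
\[
\log|R(F_1,\dots,F_{r+1})|\le\frac{D}{\ell^{r+1}}\,\kappa\,\h([\ell]X)
=D\,\delta\,\frac{\h([\ell]X)}{\ell\,\deg([\ell]X)} .
\]
The right-hand side tends to $D\wh(X)$ as $\ell\to\infty$.
\end{proof}

\section{The arithmetic Nullstellensatz}

\subsection{A formula for the B\'ezout identity}\label{sec:formula}

We keep $X$, $V$, $R$ and the notation \eqref{eq:notation}. Let $k$ be a
field, and let $f_1,\dots,f_{r+1}\in k[\bfx]$ satisfy
$\deg(f_j)\le d_j$ and have no common zero in $V(\overline k)$. Some of
them may be zero. They may have common zeros in $X$ at infinity, so
$R(f_1,\dots,f_{r+1})$ may vanish. However, the translate
\[
R(f_1+U_1,\dots,f_{r+1}+U_{r+1})\in k[\bfu]
\]
is not zero. Let $P$ be its \emph{initial form}, that is, its non-zero
homogeneous part of least total degree.

\begin{lemma}\label{lem:key}
The initial form $P$ does not depend on
$u_{1,\bfzero},\dots,u_{r+1,\bfzero}$.
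\end{lemma}

\begin{proof}
By symmetry it suffices to treat $u_{1,\bfzero}$. Let $L$ be the
algebraic closure of $k(\bfu_2,\dots,\bfu_{r+1})$. The $f_j$'s still
have no common zero in $V(L)$. Let $K$ be the algebraically closed field
of Puiseux series in $\varepsilon$ over $L$, with its valuation $\ord$.
By Lemma \ref{lem:poisson}, we have in $K[\bfu_1]$
\[
R(f_1+\varepsilon U_1,\dots,f_{r+1}+\varepsilon U_{r+1})
=c\prod_{m=1}^{N_1}\big(f_1(\bfxi_m)+\varepsilon U_1(\bfxi_m)\big),
\]
where $c\in K^\times$ and the $\bfxi_m$'s represent common zeros in
$X(K)$ of the forms $f_j+\varepsilon U_j$, $j\ge2$. View both sides as
series in $\varepsilon$ with coefficients in the domain $L[\bfu_1]$. The
lowest coefficient on the left is $P$, and lowest coefficients multiply.
So it is enough to show that $u_{1,\bfzero}$ is absent from the lowest
coefficient of each factor $f_1(\bfxi)+\varepsilon U_1(\bfxi)$.

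Scale $\bfxi=(\xi_0,\dots,\xi_n)$ so that $\min_i\ord(\xi_i)=0$. The
factor is a polynomial of degree one in $\bfu_1$, in which
$u_{1,\bfzero}$ has coefficient $\varepsilon\xi_0^{d_1}$. We exhibit
another coefficient of smaller order.

If $\ord(\xi_0)>0$, which includes the case $\xi_0=0$, then
$\ord(\xi_i)=0$ for some $i\ge1$. The variable attached to $x_i^{d_1}$
has coefficient $\varepsilon\xi_i^{d_1}$, of order
$1<\ord(\varepsilon\xi_0^{d_1})$.

If $\ord(\xi_0)=0$, then setting $\varepsilon=0$ in $\bfxi$ gives a
point of $V(L)$ at which $f_2,\dots,f_{r+1}$ vanish. Hence $f_1$ does
not vanish there, and the constant term $f_1(\bfxi)$ has order
$0<\ord(\varepsilon\xi_0^{d_1})$.
\end{proof}

Choose a non-zero term $\alpha\,\bfu^\bfb$ of $P$. For new variables
$\bfy=(y_1,\dots,y_n)$ and $\bfz=(z_1,\dots,z_{r+1})$, put
\begin{equation}\label{eq:Q}
F_j=f_j+U_j-U_j(\bfy)-z_j,\qquad
Q=\coeff_{\bfu^\bfb}R(F_1,\dots,F_{r+1})\in k[\bfy,\bfz].
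\end{equation}
Here $F_j$ is regarded as a polynomial in $\bfx$, so that $\bfy$ and
$z_j$ occur only in its constant coefficient.

\begin{proposition}\label{prop:identity}
We have $Q(\bfy,\bfzero)=\alpha$, and
$Q(\bfx,f_1(\bfx),\dots,f_{r+1}(\bfx))$ vanishes on $V(\overline k)$.
\end{proposition}

\begin{proof}
For $\bfz=\bfzero$, the polynomial $R(F_1,\dots,F_{r+1})$ is obtained
from $R(f_1+U_1,\dots,f_{r+1}+U_{r+1})$ by the substitution
$u_{j,\bfzero}\mapsto u_{j,\bfzero}-U_j(\bfy)$. This substitution is
linear in $\bfu$, so it acts separately on each homogeneous part. By
Lemma \ref{lem:key} it fixes $P$, which proves the first claim.

If $\bfy\in V(\overline k)$ and $z_j=f_j(\bfy)$ for all $j$, then every
$F_j$ vanishes at the point $\bfy$. Hence $R(F_1,\dots,F_{r+1})=0$ in
$\overline k[\bfu]$, which proves the second claim.
\end{proof}

\begin{example}
Take $V=\A^2$, $f_1=x_1$, $f_2=x_1x_2-H$ with $H\ne0$, $f_3=0$ and
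$\bfd=(1,2,1)$. The resultant is the value of the quadratic form at the
cross product of the two linear forms. Writing
$U_3=v_0+v_1x_1+v_2x_2$, we get $P=f_2(v_2,0,-v_0)=-Hv_2^2$, in which
$v_0$ does not occur. Then $\alpha=-H$ and $Q=-H+y_2z_1-z_2$. The
resulting identity is $-H=-x_2f_1+f_2$.
\end{example}

\subsection{Degree and height bounds}

It takes no extra work to let the input depend on a group of parameters
$\bft$. For Theorem \ref{thm:main} this group is empty. In the next
statement, norms are taken with respect to all the variables
$\bft,\bfx$.

\begin{theorem}\label{thm:param}
Let $V\subset\A^n$ be defined over $\Q$, of pure dimension $r$ and
degree $\delta$. Let $s\le r+1$, and let
$f_1,\dots,f_s\in\Z[\bft,\bfx]$ have degrees $d_j\ge1$ in $\bfx$ and no
common zero in $V(\overline{\Q(\bft)})$. For $s<j\le r+1$ put $f_j=0$
and $d_j=1$. With the notation \eqref{eq:notation}, let
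\[
B=\e^{D\wh(V)}\prod_{j=1}^{r+1}\big(2\|f_j\|+2M_j\big)^{N_j}.
\]
There are $\alpha\in\Z[\bft]\setminus\{0\}$ and
$g_1,\dots,g_s\in\Z[\bft,\bfx]$ with $\alpha=g_1f_1+\dots+g_sf_s$ on
$V(\overline{\Q(\bft)})$ and, for all $i$,
\begin{align*}
\bullet\ &\deg_\bfx(g_if_i)\le D\delta,\\
\bullet\ &\deg_{\bft'}(\alpha),\ \deg_{\bft'}(g_if_i)\le
\sum_{j=1}^sN_j\deg_{\bft'}(f_j)
\quad\text{for every subset }\bft'\text{ of }\bft,\\
\bullet\ &\|\alpha\|\le B\quad\text{and}\quad\|g_i\|\,\|f_i\|\le2B.
\end{align*}
\end{theorem}

\begin{proof}
Apply \S\ref{sec:formula} to the closure $X$ of $V$ and to $k=\Q(\bft)$,
and set $z_j=0$ for $j>s$. Since $R$ has integer coefficients,
$\alpha\in\Z[\bft]\setminus\{0\}$ and
$Q\in\Z[\bft][\bfy,z_1,\dots,z_s]$. For $1\le i\le s$ define
\[
Q_i=\frac{Q(\bfy,z_1,\dots,z_{i-1},0,\dots,0)
-Q(\bfy,z_1,\dots,z_i,0,\dots,0)}{z_i}
\in\Z[\bft][\bfy,z_1,\dots,z_i]
\]
and $g_i=Q_i(\bfx,f_1,\dots,f_i)$. By Proposition \ref{prop:identity},
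we have $\sum_iz_iQ_i=\alpha-Q$, and so $\sum_ig_if_i=\alpha$ on $V$.

\smallskip
\emph{Degrees.} Give weight $1$ to the variables $\bfy$, weight $d_j$ to
$z_j$, and weight $0$ to $\bft$ and $\bfu$. The constant coefficient of
$F_j$ in \eqref{eq:Q} has weighted degree $d_j$, and its other
coefficients have weighted degree $0$. By Lemma \ref{lem:weight}, $Q$
has weighted degree at most $D\delta$. The same then holds for $z_iQ_i$,
and so $\deg_\bfx(g_if_i)\le D\delta$.

For the second bound, give instead weight $1$ to the variables $\bft'$,
weight $\deg_{\bft'}(f_j)$ to $z_j$, and weight $0$ to the rest. The
coefficients of $F_j$ have weighted degree at most $\deg_{\bft'}(f_j)$
for $j\le s$, and $0$ for $j>s$. The bound follows because $R$ has
degree $N_j$ in $\bfu_j$.

\smallskip
\emph{Norms.} Let $\Delta$ be the polydisc on which the coordinates of
$\bft$ and $\bfy$ have modulus at most $1$ and $|z_j|\le\|f_j\|$. For
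$(\bft,\bfy,\bfz)\in\Delta$ and $\bfu$ in the unit polydisc, $F_j$ is a
complex polynomial in $\bfx$ of norm at most $2\|f_j\|+2M_j$. So
$|R(F_1,\dots,F_{r+1})|\le B$ by Proposition \ref{prop:size}. Cauchy's
inequality in the variables $\bfu$ gives $|Q|\le B$ on $\Delta$. In
particular $\|\alpha\|\le B$, and $|z_iQ_i|\le2B$ on $\Delta$. By the
maximum principle in $z_i$,
\[
|Q_i|\le 2B/\|f_i\|\quad\text{on }\Delta .
\]
The point $(\bft,\bfx,f_1(\bft,\bfx),\dots,f_s(\bft,\bfx))$ lies in
$\Delta$ whenever $(\bft,\bfx)$ lies in the unit polydisc. Hence
$\|g_i\|\le2B/\|f_i\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:param} without parameters gives the identity and the
degree bound. By Cauchy's inequality, $\h(\alpha)$ and
$\h(g_i)+\h(f_i)$ are at most $\log(2B)$. This remains true if $g_i=0$,
since $\wh(V)\ge0$ implies $\|f_i\|\le B$.

Put $h_j=0$ for $j>s$. For all $j$ we have $\|f_j\|\le M_j\e^{h_j}$, so
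that $2\|f_j\|+2M_j\le4M_j\e^{h_j}$. Since $N_j=D\deg(V)/d_j\ge1$,
\begin{equation}\label{eq:final}
\log(2B)\le D\bigg(\wh(V)+\deg(V)\sum_{j=1}^{r+1}
\frac{h_j+\log(8M_j)}{d_j}\bigg).
\end{equation}
Finally $M_j\le(n+1)^{d_j}$, and so $\log(8M_j)/d_j\le\log(8n+8)$.
\end{proof}

\begin{remark}
For large degrees, \eqref{eq:final} is better than the stated bound.
Take $V=\A^n$, for which $\wh(V)=0$, and $n+1$ polynomials of degree $d$
and height at most $h$. Then \eqref{eq:final} bounds the heights by
\[
(n+1)\,d^{\,n}h+(n+1)\,d^{\,n}\log\bigg(8\binom{n+d}{n}\bigg).
\]
For fixed $n$ the second term has order $d^{\,n}\log d$, whereas the
corresponding term in \cite[Thm.~0.1]{DKS} has order $d^{\,n+1}$.
\end{remark}

\begin{remark}
With parameters, let $\nu_j$ be the number of terms of
$f_j\in\Z[\bft,\bfx]$. Then $\|f_j\|\le\nu_j\e^{\h(f_j)}$, and the same
computation gives the height bound of Theorem \ref{thm:main} with
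$\h(f_j)+\log\nu_j$ in place of $h_j$. Together with the degree bounds
of Theorem \ref{thm:param}, this implies \cite[Thm.~4.28]{DKS}. That is
the statement from which the strong arithmetic Nullstellensatz
\cite[Thm.~0.2]{DKS} is deduced in \cite[\S4.3]{DKS}, by generic linear
combinations and the Rabinowitsch trick. We have nothing to add to that
deduction.
\end{remark}

\end{document}
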